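\documentclass{amsart}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Row}{\mathrm{R}_{\mathbb{J}}}
\newcommand{\Col}{\mathrm{C}_{\mathbb{J}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cbnorm}[1]{\Vert#1\Vert_{\mathrm{cb}}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\md}[1]{#1^{\natural}}
\newcommand{\hg}{\stackrel{h}{\otimes}}
\newcommand{\ehg}{\stackrel{eh}{\otimes}}
\newcommand{\ndual}{(X\hg_BY)^{\natural_{B\mathrm{nor}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
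\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Duality and the parallelogram law]{Duality of operator modules and the
parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator bimodule, Haagerup tensor product, sandwich theorem}
\subjclass[2020]{Primary 46L07; Secondary 46H25, 47L25}

\begin{abstract}
A theorem of Magajna identifies the $B$-normal bimodule dual of a Haagerup
tensor product over a von Neumann algebra $B$ with the extended Haagerup tensor
product, over $B'$, of the duals of the factors. An elementary proof is given,
which uses no extension, dilation or factorization theorem for completely
bounded maps. The required Hilbert $B$-module comes from a minimal subadditive
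function on columns, which is shown to satisfy the parallelogram law.
\end{abstract}

\maketitle

\section{Introduction}

The duality theory of operator bimodules in \cite{M2} is built on the
completely isometric identity
\begin{equation}\label{main}
\ndual=\md{X}\ehg_{B'}\md{Y}
\end{equation}
\cite[Theorem 3.2]{M2}, the scalar case of which is due to Blecher and Smith
\cite{BS}. The purpose of this note is to prove (\ref{main}), in full
generality, by simpler means. The other topics of \cite{M2}, such as normal
parts, are not treated here.

The difficulty in (\ref{main}) is to write a completely bounded bilinear module
map as a product of two linear ones. In \cite{M2} this step is referred to the
theorem of Christensen--Sinclair and Paulsen--Smith (\cite{CS}, \cite{PS}) and
to its adaptation to modules in \cite[3.9]{M1}; the later version for several
factors in \cite{D} starts from \cite{M2}. The usual proofs of that
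factorization theorem go either through operator systems and the theorems of
Arveson and Stinespring \cite[Chapter 17]{Pa}, or through the domination of a
bilinear form by two states, two GNS constructions and the calculus of row and
column Hilbert spaces (\cite{EK}, \cite[Chapter 9]{ER}). Below, the
factorization theorem and its adaptation to modules are both replaced by one
lemma on modules without topology.

Section 2 contains the definitions and the two classical facts that we use
besides Zorn's lemma and the rudiments of operator algebras.

In Section 3 we prove the lemma. Its first half is a homogeneous variant of
Kaufman's sandwich theorem \cite{K}, proved by the method of minimal
functionals known from Hahn--Banach theory (see \cite{F}). The idea of finding
an inner product between a superlinear and a sublinear function is also an old
one in factorization through Hilbert spaces, and Pisier \cite{Pi} applied it to
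completely bounded maps. What we add is to carry out the minimization among
functions on columns that decrease under contractive matrices over $B$. Then
one $2\times2$ scalar matrix gives the inner product and the $1\times1$
unitary matrices give the representation of $B$.

In Section 4 we read off the factorization, with all its module properties,
from the lemma. To obtain (\ref{main}) we then represent the duals by
evaluation maps, so that the equality of the norms becomes a direct
computation.

\section{Bimodules, tensor products and other preliminaries}

All algebras, modules and representations are unital. A \emph{Hilbert module}
over a C$^*$-algebra $B$ is a Hilbert space on which $B$ acts by a
$*$-representation; it is \emph{faithful} or \emph{normal} if the
representation is. The closed linear span of a set $S$ is denoted by $[S]$. We
shall use the following two facts.
\begin{enumerate}
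\item[(F1)] A seminorm on a complex vector space that satisfies the
parallelogram law comes from a semi-inner product \cite{JN}.
\item[(F2)] If $\cK$ is a faithful normal Hilbert module over a von Neumann
algebra $B$, then every normal Hilbert $B$-module admits an isometric
$B$-module map into a multiple $\cK^{\bJ}$ of $\cK$ \cite[IV.5.5]{T}.
\end{enumerate}

Of an operator $A,B$-bimodule $X$ (see \cite{BLM}) we need to know only that
\begin{equation}\label{ruan}
\norm{axb}\leq\norm{a}\norm{x}\norm{b},\qquad
\norm{x\oplus x'}=\max\{\norm{x},\norm{x'}\}
\end{equation}
for rectangular matrices $a$ over $A$, $b$ over $B$ and $x,x'$ over $X$, where
$\oplus$ is the block diagonal sum. Linear maps are applied to matrices
entrywise, without a change of notation. The spaces of bounded rows and columns
over $X$, indexed by a set $\bJ$, are denoted by $\Row(X)$ and $\Col(X)$.

Let $A,B,C$ be von Neumann algebras with faithful normal Hilbert modules
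$\cH,\cK,\cL$, on which their commutants $A',B',C'$ are taken. Let $X$ be an
operator $A,B$-bimodule and $Y$ an operator $B,C$-bimodule.

\begin{definition}
The \emph{bimodule dual} of $X$ is the space $\md{X}=\CB_A(X,\B(\cK,\cH))_B$
of completely bounded $A,B$-bimodule maps, with the $A',B'$-action
$(a'\phi b')(x)=a'\phi(x)b'$. Duals of $B,C$-bimodules and of $A,C$-bimodules
are defined likewise.
\end{definition}

Taking suprema over finite subsets of $\bJ$, we have isometrically
$$\Row(\md{X})=\CB_A(X,\B(\cK^{\bJ},\cH))_B,\qquad
\Col(\md{Y})=\CB_B(Y,\B(\cL,\cK^{\bJ}))_C.$$

For finite matrices $x$ over $X$ and $y$ over $Y$ of matching sizes, let
$x\odot y$ be the matrix with entries $\sum_kx_{ik}\otimes_By_{kj}$. The
\emph{Haagerup tensor product} $X\hg_BY$ is the Hausdorff completion of
$X\otimes_BY$ for the matrix seminorms
$\norm{u}=\inf\{\norm{x}\norm{y}:u=x\odot y\}$. Thus, for an operator valued
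linear map $\Omega$ on $X\otimes_BY$,
\begin{equation}\label{cb}
\cbnorm{\Omega}=\sup\{\norm{\Omega(x\odot y)}:\ \norm{x}\leq1,\ \norm{y}\leq1\}.
\end{equation}
By adding zeros, we may restrict this supremum to square matrices.

Finally, let $E$ be a right and $F$ a left normal operator module over a von
Neumann algebra $N$. Realize $N$ faithfully and normally on a Hilbert space
$\cR$, and $E$, $F$ completely isometrically as $N$-modules in $\B(\cR)$. For
$e\in\Row(E)$ and $f\in\Col(F)$ consider the weak* continuous map
\begin{equation}\label{eh}
e\odot_Nf:N'\to\B(\cR),\qquad t\mapsto\sum_{j\in\bJ}e_jtf_j.
\end{equation}
These maps, with $\bJ$ arbitrary, form a subspace of $\CB(N',\B(\cR))$, the
\emph{extended Haagerup tensor product} $E\ehg_NF$. Any further module actions,
from the left on $E$ and from the right on $F$, are applied to $e$ and $f$.
This is the definition in \cite[Section 2]{M2}. As there, the realization may
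be chosen freely, since the resulting space does not depend on it (see
\cite{M1}, and also Remark \ref{intr} below).

\section{Gauges and Hilbert modules}

\emph{In this section $B$ is a C$^*$-algebra and $V$ is a left $B$-module in
the purely algebraic sense.}

By a \emph{column} we mean an element of $V^n$ for some $n\geq1$. The column
obtained by placing $v$ on top of $w$ is written $(v,w)$.

\begin{definition}
A \emph{gauge} is a function $q$ from the set of all columns to $[0,\infty)$
such that
\begin{equation}\label{gauge}
q(bv)\leq\norm{b}^2q(v)\qquad(v\in V^n,\ b\in\M_{m,n}(B),\ m,n\in\bN).
\end{equation}
It is \emph{subadditive} if $q(v,w)\leq q(v)+q(w)$ for all columns $v,w$, and
\emph{superadditive} if the opposite inequality always holds.
\end{definition}

A gauge satisfies $q(\lambda v)=|\lambda|^2q(v)$ for $\lambda\in\bC$, and
$q(uv)=q(v)$ whenever $u^*u=1$. In particular, it is unchanged when entries are
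permuted or zeros are inserted. It does not increase when entries are deleted.

\begin{lemma}\label{sand}
Let $r\leq p$ be gauges, with $r$ superadditive and $p$ subadditive. Then there
are a Hilbert $B$-module $\cG$ and a $B$-module map $\gamma:V\to\cG$ with dense
range such that
\begin{equation}\label{between}
r(v)\leq\sum_{i=1}^n\norm{\gamma(v_i)}^2\leq p(v)\qquad(v\in V^n,\ n\in\bN).
\end{equation}
\end{lemma}

\begin{proof}
The set of subadditive gauges between $r$ and $p$ contains $p$ and is closed
under pointwise infima of chains, so it has a minimal element $q$. We claim
that $q(v,z)=q(v)+q(z)$ for all columns $v$ and $z$. Fix $z$ and put
\begin{align}
c&=\inf_w\big(q(w,z)-r(w)\big)\geq0,\notag\\
q_z(v)&=\inf_{w,\,t}\big(q(v,w,tz)-r(w)-t^2c\big),\label{qz}
\end{align}
where $w$ runs over all columns and $t$ over $[0,\infty)$. The function $q_z$
has three properties.

(a) \emph{$r\leq q_z\leq q$.} By homogeneity, $q(w,tz)\geq r(w)+t^2c$ for all
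$w$ and $t$. Replacing $w$ by $(v,w)$ and using $r(v,w)\geq r(v)+r(w)$, we get
$q_z\geq r$. The choice $w=0$, $t=0$ gives $q_z\leq q$.

(b) \emph{$q_z$ is a gauge.} If $\beta=\norm{b}$, then (\ref{gauge}) for the
matrix $b\oplus\beta1$ gives
$$q(bv,\beta w,\beta tz)-r(\beta w)-(\beta t)^2c
\leq\beta^2\big(q(v,w,tz)-r(w)-t^2c\big).$$

(c) \emph{$q_z$ is subadditive.} If $t^2=t_1^2+t_2^2$, then a scalar isometry
maps $tz$ to $(t_1z,t_2z)$, hence
$$q(v_1,v_2,w_1,w_2,tz)\leq q(v_1,w_1,t_1z)+q(v_2,w_2,t_2z).$$
Subtract from this the inequality
$r(w_1,w_2)+t^2c\geq\sum_{i=1}^2(r(w_i)+t_i^2c)$ and take infima.

By minimality, $q_z=q$. Now (\ref{qz}) with $v=z$, $t=0$ gives $q(z)\leq c$,
and with $w=0$, $t=1$ it gives $q(v)\leq q(v,z)-c$. So
$q(v)+q(z)\leq q(v,z)$, which proves the claim.

Let $v,w\in V$. If $s,t>0$ satisfy $s^4\geq q(v)$ and $t^4\geq q(w)$, then
applying the row $[s\ \ t]$ to the column $(v/s,w/t)$ we find
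$$q(v+w)\leq(s^2+t^2)\big(s^{-2}q(v)+t^{-2}q(w)\big)\leq(s^2+t^2)^2.$$
Hence $q^{1/2}$ is a seminorm on $V$. Since the matrix
$\frac{1}{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$
is unitary, the claim yields
$$q(v+w)+q(v-w)=q(v+w,v-w)=2q(v,w)=2q(v)+2q(w).$$
By (F1), the Hausdorff completion $\cG$ of $(V,q^{1/2})$ is a Hilbert space;
let $\gamma:V\to\cG$ be the canonical map. By (\ref{gauge}) the action of $B$
passes to $\cG$, and unitary elements act as unitary operators. As they span
$B$, the action is a $*$-representation. Finally, the sum in (\ref{between})
equals $q(v)$ by the claim.
\end{proof}

\section{Duality for the Haagerup tensor product of bimodules}

\emph{In this section $A,B,C$ are von Neumann algebras, $\cH,\cK,\cL$ are the
faithful normal Hilbert modules that define the duals, $X$ is an operator
$A,B$-bimodule and $Y$ is an operator $B,C$-bimodule.}

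\begin{definition}[{\cite[3.1]{M2}}]
A map $\Omega\in\md{(X\hg_BY)}$ belongs to $\ndual$ if
$\Omega(x\otimes_Bby)$ is a weak* continuous function of $b\in B$ for every
$x\in X$ and $y\in Y$.
\end{definition}

Any $\phi\in\Row(\md{X})$ and $\psi\in\Col(\md{Y})$ determine an element
$\phi\cdot\psi$ of $\ndual$ by
$$(\phi\cdot\psi)(x\otimes_By)=\phi(x)\psi(y).$$
Indeed, this is a well defined $A,C$-bimodule map, it satisfies
$\cbnorm{\phi\cdot\psi}\leq\cbnorm{\phi}\cbnorm{\psi}$ by (\ref{cb}), and
$\phi(x)b\psi(y)$ is weak* continuous in $b$ because $\cK^{\bJ}$ is normal.
Lemma \ref{sand} gives the converse.

\begin{proposition}\label{fact}
Every complete contraction $\Omega\in\ndual$ is of the form $\phi\cdot\psi$
for some set $\bJ$ and complete contractions $\phi\in\Row(\md{X})$,
$\psi\in\Col(\md{Y})$.
\end{proposition}

\begin{proof}
Let $V$ be the algebraic tensor product $Y\otimes_C\cL$, a left $B$-module.
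Since $\Omega$ is an $A,C$-bimodule map on $X\otimes_BY$, the formula
$x\cdot(y\otimes_C\eta)=\Omega(x\otimes_By)\eta$ defines a bilinear map
$X\times V\to\cH$ with
\begin{equation}\label{mod}
(axb)\cdot v=a(x\cdot bv)\qquad(a\in A,\ b\in B).
\end{equation}
We extend this product to matrices by the rule of matrix multiplication, and
write $y\odot\eta$ for the column with entries $\sum_jy_{ij}\otimes_C\eta_j$.
For $v\in V^n$ set
\begin{align*}
r(v)&=\sup\{\norm{x\cdot v}^2:\ x\in\M_{k,n}(X),\ \norm{x}\leq1,\ k\in\bN\},\\
p(v)&=\inf\{\norm{\eta}^2:\ v=y\odot\eta,\ y\in\M_{n,m}(Y),\ \norm{y}\leq1,\
\eta\in\cL^m,\ m\in\bN\}.
\end{align*}
Every column has a representation as in the second line, and
$x\cdot(y\odot\eta)=\Omega(x\odot y)\eta$, so $r\leq p<\infty$. Both functions
vanish on zero columns. They are gauges by (\ref{ruan}), since for
$\beta=\norm{b}>0$
$$x\cdot bv=\beta\,(\beta^{-1}xb)\cdot v,\qquad
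b(y\odot\eta)=(\beta^{-1}by)\odot\beta\eta.$$
Moreover, $r$ is superadditive and $p$ is subadditive, by (\ref{ruan}) and the
identities
$$(x\oplus x')\cdot(v,v')=(x\cdot v,\,x'\cdot v'),\qquad
(y\oplus y')\odot(\eta,\eta')=(y\odot\eta,\,y'\odot\eta').$$

Take $\gamma:V\to\cG$ from Lemma \ref{sand}. For contractive matrices $x$ and
$y$, (\ref{between}) gives $\norm{x\cdot v}\leq\norm{\gamma(v)}$ and
$\norm{\gamma(y\odot\eta)}\leq\norm{\eta}$. This says precisely that
$$\phi_0(x)\gamma(v)=x\cdot v,\qquad\psi_0(y)\eta=\gamma(y\otimes_C\eta)$$
define complete contractions $\phi_0:X\to\B(\cG,\cH)$ and
$\psi_0:Y\to\B(\cL,\cG)$. They are bimodule maps, by (\ref{mod}) and by the
definition of $V$ respectively, and $\phi_0(x)\psi_0(y)=\Omega(x\otimes_By)$.

It remains to pass from $\cG$ to a multiple of $\cK$. The subspace
$\cG_0=[\phi_0(X)^*\cH]$ is a $B$-submodule, since
$b\phi_0(x)^*=\phi_0(xb^*)^*$. The functionals
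$$b\mapsto\inner{b\psi_0(y)\eta}{\phi_0(x)^*\xi}
=\inner{\Omega(x\otimes_Bby)\eta}{\xi}$$
are normal by hypothesis. Since $[\psi_0(Y)\cL]=\cG$ and norm limits of normal
functionals are normal, $b\mapsto\inner{bg}{g_0}$ is normal for all $g\in\cG$
and $g_0\in\cG_0$. Thus $\cG_0$ is a normal module, and (F2) provides a
$B$-module partial isometry $U:\cG\to\cK^{\bJ}$ with initial space $\cG_0$.
Each $\phi_0(x)$ vanishes on $\cG_0^{\perp}$, so $\phi_0(x)U^*U=\phi_0(x)$, and
we may take $\phi(x)=\phi_0(x)U^*$ and $\psi(y)=U\psi_0(y)$.
\end{proof}

We can now prove the duality theorem. It is stated in \cite{M2} for normal $X$
and $Y$, but this assumption will not be needed.

\begin{theorem}[{\cite[3.2]{M2}}]\label{dual}
The formula $\iota(\phi\odot_{B'}\psi)=\phi\cdot\psi$ defines a completely
isometric isomorphism of $A',C'$-bimodules from $\md{X}\ehg_{B'}\md{Y}$ onto
$\ndual$.
\end{theorem}

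\begin{proof}
Let $\bx$ be the block diagonal sum of all finite square contractive matrices
over $X$, and $\by$ the corresponding matrix over $Y$. After adding zero
blocks, we may index both by one set $\bI$, so large that $\cH^{\bI}$ and
$\cL^{\bI}$ can be identified as Hilbert spaces with $\cR=\cK^{\bI}$. By the
definition of the completely bounded norm, the evaluations
$$\md{X}\ni\phi\mapsto\phi(\bx)\in\B(\cK^{\bI},\cH^{\bI}),\qquad
\md{Y}\ni\psi\mapsto\psi(\by)\in\B(\cL^{\bI},\cK^{\bI})$$
are complete isometries. They are module maps for the diagonal action of $B'$
on $\cK^{\bI}$, whose commutant is the algebra $\M_{\bI}(B)$ of bounded
$\bI\times\bI$ matrices over $B$. We use this realization in (\ref{eh}).

Given $\phi\in\Row(\md{X})$ and $\psi\in\Col(\md{Y})$, put
$w=\phi\odot_{B'}\psi$ and $\Omega=\phi\cdot\psi$. If $t\in\M_{\bI}(B)$ has
finitely many nonzero entries, then so has $\bx t\odot\by$, and
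\begin{equation}\label{eval}
w(t)=\sum_{j\in\bJ}\phi_j(\bx)\,t\,\psi_j(\by)
=\sum_{j\in\bJ}\phi_j(\bx t)\psi_j(\by)=\Omega(\bx t\odot\by).
\end{equation}
Hence $\norm{w(t)}\leq\cbnorm{\Omega}\norm{t}$. The same holds for finitely
supported $t\in\M_k(\M_{\bI}(B))$, with $\bx$ and $\by$ replaced by their
$k$-fold direct sums. Every $t$ is the weak* limit of its finite compressions
and $w$ is weak* continuous, so $\cbnorm{w}\leq\cbnorm{\Omega}$.

Conversely, contractions $x\in\M_m(X)$ and $y\in\M_m(Y)$ occur as blocks of
$\bx$ and $\by$, say at the indices $i_1,\ldots,i_m$ and $i'_1,\ldots,i'_m$.
Let $t$ have the entry $1$ at each position $(i_k,i'_k)$ and $0$ elsewhere.
Then $\norm{t}=1$ and $\bx t\odot\by$ is $x\odot y$ bordered by zeros. By
(\ref{eval}) and (\ref{cb}), $\cbnorm{\Omega}\leq\cbnorm{w}$.

The pairs $(w,\Omega)$ form a vector space, because concatenation of rows and
of columns adds both components. Since $\cbnorm{w}=\cbnorm{\Omega}$, this space
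is the graph of a linear isometry $\iota$. If $w$ is an $n\times n$ matrix over
$\md{X}\ehg_{B'}\md{Y}$ and $\Omega=\iota(w)$, then (\ref{eval}) holds entry by
entry, and the two estimates apply unchanged. So $\iota$ is completely
isometric. It is an $A',C'$-bimodule map since
$(a'\phi)\cdot(\psi c')=a'(\phi\cdot\psi)c'$, and it is surjective by
Proposition \ref{fact}.
\end{proof}

\begin{remark}\label{intr}
The space $E\ehg_NF$ can also be described without a realization (\cite{M1},
\cite[Section 2]{M2}). In that description, $e\odot_Nf=0$ means that $eP=0$ and
$Pf=f$ for some projection $P\in\M_{\bJ}(N)$, and the norm of an $n\times n$
matrix is the infimum of $\norm{e}\norm{f}$ over its representations with
$e\in\M_{n,\bJ}(E)$ and $f\in\M_{\bJ,n}(F)$. If this is taken as the
definition, the evaluations can be replaced by an observation from \cite{M2}:
$\phi\cdot\psi=0$ if and only if such a projection exists for $\phi$ and
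$\psi$. (For the nontrivial direction take the projection onto the $B$-module
$[\psi(Y)\cL]$.) Hence $\iota$ is a well defined injective complete
contraction. Proposition \ref{fact}, applied to $\cH^n$ and $\cL^n$, shows that
it maps each matrix unit ball onto the corresponding one, which again proves
the theorem.
\end{remark}

\begin{remark}
For $A=B=C=\bC$ and $\cK=\bC$, Proposition \ref{fact} is the factorization of
completely bounded bilinear maps on operator spaces from \cite{CS} and
\cite{PS}. If also $\cH=\cL=\bC$, Theorem \ref{dual} is the description of the
dual of $X\hg Y$ from \cite{BS}. Both results are therefore consequences of
the argument above.
\end{remark}

\end{document}
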